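\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\P{{\mathbb P}}\def\D{{\mathbb D}}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{rem}{Remark}

\title{The first higher homotopy group of a free arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\ge 3$ we exhibit an inductively free arrangement, defined over the rationals, whose complement has $\pi_i=0$ for $2\le i<p$ and $\pi_p\ne0$. So no bounded range of homotopy groups detects asphericity of free arrangements. We compute the coinvariants of $\pi_p$. As a corollary, the fundamental group is of type $F_p$ and not of type $FP_{p+1}$.
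\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a hyperplane arrangement in the complex projective space $\P^m$, and let $M(\A)$ be its complement. One calls $\A$ \emph{free} if its module of logarithmic derivations is free, and $K(\pi,1)$ if $M(\A)$ is aspherical. Supersolvable arrangements and Coxeter arrangements have both properties, see \cite{OT}. Saito's conjecture that the first property implies the second was disproved by Edelman and Reiner \cite{ER}. Their examples are line arrangements, so the obstruction lies in $\pi_2$.

This leaves a natural weak form of the conjecture:
\begin{quote}
Is there an integer $p$ such that a free arrangement with $\pi_i(M(\A))=0$ for $2\le i\le p$ is always $K(\pi,1)$?
\end{quote}
Without freeness the answer is negative, by Hattori's theorem on generic arrangements \cite{H}. The first non-zero higher homotopy group was later studied by Papadima and Suciu for hypersolvable arrangements \cite{PS}, and by Dimca and Papadima for generic sections of aspherical arrangements \cite{DP}.

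We show that the answer is negative for free arrangements too. Fix $k\ge2$ and a primitive $k$-th root of unity $\zeta$. Let $\A_m$ be the arrangement in $\P^m$ defined by:
\[
z\,\prod_{i=1}^m(x_i^k-z^k)\,\prod_{i=1}^{m-1}(x_i-x_{i+1})\,(x_m-\zeta x_1).
\]
For $k=2$ it is defined over $\mathbb Q$. Arrangements of this shape, and their freeness, are due to DiPasquale and Wakefield \cite{DW} for $m=3$ and to DiPasquale \cite{D} in general. They arise there as free arrangements with a non-free restriction. Our results concern the topology of $M=M(\A_m)$.

\begin{theorem}\label{main1}
Let $m\ge4$. The arrangement $\A_m$ is inductively free, and its localization at every point of $\P^m$ is supersolvable. Its complement satisfies:
\[
\pi_i(M)=0\quad\text{for }2\le i\le m-2,\qquad \pi_{m-1}(M)\neq0.
\]
\end{theorem}

The group $\pi_{m-1}(M)$ is governed by the fixed point theory of the rotation by $\zeta$. Let $\mu_k$ be the group of $k$-th roots of unity, and set $\Sigma=\C\setminus\mu_k$ and $\Gamma=\pi_1(\Sigma,0)$. The group $\Gamma$ is free on the $k$ loops that follow a radius and turn once around a root of unity. The rotation induces an automorphism $\sigma$ of $\Gamma$, which permutes these generators cyclically.

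\begin{define}
The \emph{twisted classes} of $\Gamma$ are the orbits of the action $g\cdot\gamma=\sigma(g)\gamma g^{-1}$. We denote by $R$ the set of twisted classes other than that of $1$.
\end{define}

The exponent sum $w:\Gamma\to\Z$ is constant on twisted classes, so $R$ is infinite.

\begin{theorem}\label{main2}
Let $m\ge4$ and $G=\pi_1(M)$. The group of coinvariants $\pi_{m-1}(M)_G$ is free abelian with basis $R$. In particular $\pi_{m-1}(M)$ is not finitely generated over $\Z G$.
\end{theorem}

\begin{cor}\label{finite}
The group $G$ is of type $F_{m-1}$ and not of type $FP_m$, and its cohomological dimension is $m+1$. It is therefore not the fundamental group of any $K(\pi,1)$ arrangement.
\end{cor}

Groups of type $F_{m-1}$ and not $FP_m$ were already known among line arrangement groups, in the form of Bestvina--Brady groups, see \cite{ACM}. The new feature is that here the complement of a free arrangement serves as a classifying space up to dimension $m-1$.

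\begin{rem}
The question above is more modest than the question of whether a rational $K(\pi,1)$ arrangement must be $K(\pi,1)$; see \cite{FR} for these notions and \cite{LLM} for recent examples. We do not settle that one, cf.\ \S\ref{last}.
\end{rem}

Section \ref{prelim} contains the combinatorial part of Theorem \ref{main1} and a homological lemma. In \S\ref{vanishing} we embed $M$ in an aspherical manifold and prove a Lefschetz theorem for this embedding. In \S\ref{first} we prove Theorem \ref{main2} and Corollary \ref{finite}. The limits of the construction are discussed in \S\ref{last}.

\section{Preliminaries}\label{prelim}

\subsection{Freeness and localizations}

We use the following facts from \cite{OT}. A supersolvable arrangement is inductively free, and its localizations are supersolvable. Let $H\in\A$. If $\A\setminus\{H\}$ is inductively free with exponents $(d_0,\dots,d_{m-1},d)$, and the restriction $\A^H$ is inductively free with exponents $(d_0,\dots,d_{m-1})$, then $\A$ is inductively free with exponents $(d_0,\dots,d_{m-1},d+1)$.

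Write $H_i=\{x_i=x_{i+1}\}$ for $i<m$, and $H_m=\{x_m=\zeta x_1\}$.

\begin{prop}\label{free}
For $m\ge1$ the arrangement $\A_m$ is inductively free with exponents $(1,k+1,\dots,k+1)$. Its localization at every point of $\P^m$ is supersolvable.
\end{prop}

\begin{proof}
Put $\B=\A_m\setminus\{H_m\}$. For $i\ge2$, the hyperplanes of $\B$ whose last variable is $x_i$ are $H_{i-1}$ and $\{x_i=\omega z\}$, with $\omega\in\mu_k$. Any two of them meet inside $\{z=0\}$ or inside some $\{x_{i-1}=\omega z\}$. Hence $\B$ is supersolvable with exponents $(1,k,k+1,\dots,k+1)$. The restriction of $\A_m$ to $H_m$ is $\A_{m-1}$, and $\A_1$ consists of $k+2$ points of $\P^1$. The first assertion follows by induction.

Since $\zeta\ne1$, the hyperplanes $H_1,\dots,H_m$ are independent. They meet at the point $x_1=\dots=x_m=0$, where the localization is Boolean. Any other point misses some $H_i$. The map $(x_1,\dots,x_m)\mapsto(x_2,\dots,x_m,\zeta x_1)$ preserves $\A_m$ and permutes the $H_i$ cyclically, so we may assume $i=m$. The localization is then a localization of $\B$.
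\end{proof}

\subsection{Complements of normal crossing divisors}

\begin{lemma}\label{tori}
Let $X$ be a contractible complex manifold. Let $(D_\lambda)$ be a locally finite family of closed smooth hypersurfaces with normal crossings. Assume that every non-empty intersection $D_I=\bigcap_{\lambda\in I}D_\lambda$ is contractible, and set $U=X\setminus\bigcup D_\lambda$. Then $H_j(U,\Z)$ is free abelian. A basis is given by the small $j$-dimensional tori around the non-empty $D_I$ with $|I|=j$.
\end{lemma}

\begin{proof}
Let $n=\dim X$. The extension by zero of $\Z_U$ has the resolution:
\[
\Z_X\to\bigoplus_{|I|=1}\Z_{D_I}\to\bigoplus_{|I|=2}\Z_{D_I}\to\cdots
\]
This gives a spectral sequence $E_1^{j,q}=\bigoplus_{|I|=j}H^q_c(D_I)\Rightarrow H_c^{j+q}(U)$. By Poincar\'e duality, a non-empty $D_I$ contributes one copy of $\Z$, for $q=2n-2j$. So all differentials vanish, and $H_j(U)\simeq H_c^{2n-j}(U)\simeq E_1^{j,2n-2j}$.

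The construction is natural for open inclusions. Applying it to a small polydisc centred at a general point of $D_I$ identifies the generator attached to $I$ with the class of the torus.
\end{proof}

\subsection{Hattori's theorem}

We need one case of \cite{H}. For $m\ge3$ and $t\ne0$, the inclusion
\begin{equation}\label{hattori}
\{y\in(\C^*)^m\mid y_1+\dots+y_m=t\}\subset(\C^*)^m
\end{equation}
is homotopy equivalent to the inclusion of the $(m-1)$-skeleton in the torus $(S^1)^m$. So, up to homotopy, it attaches one cell of dimension $m$.

\section{Vanishing of homotopy groups}\label{vanishing}

From now on $m\ge4$ and $z=1$. The conditions defining $M$ in $\Sigma^m$ are arranged along a cycle. We open the cycle into a path, and then compare the two spaces by moving the ends of the path.

\subsection{Opening the cycle}

Define:
\[
N=\{(x_1,\dots,x_{m+1})\in\Sigma^{m+1}\mid x_i\neq x_{i+1}\text{ for }1\le i\le m\}.
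\]
Then $M=N\cap\{x_{m+1}=\zeta x_1\}$. Forgetting the last coordinate of $N$ is a pull-back of the Fadell--Neuwirth bundle $\{(x,y)\in\Sigma^2\mid x\neq y\}\to\Sigma$. Iterating, we see that $N$ is a tower of $m+1$ fibre bundles whose fibres are punctured planes. Hence $N$ is aspherical, $\pi_1(N)$ has cohomological dimension at most $m+1$, and $x_1:N\to\Sigma$ is a fibre bundle.

\subsection{Moving the ends}

Let $\D$ be the unit disc. For holomorphic maps $a,b:\D\to\Sigma$, set:
\[
E(a,b)=\{(u,x_2,\dots,x_m)\mid u\in\D,\ (a(u),x_2,\dots,x_m,b(u))\in N\},
\]
and let $F_u$ be the fibre over $u\in\D$. Doing Picard--Lefschetz theory over the universal cover of a curve, as we do next, is a method used by Dimca, Papadima and Suciu in \cite{DPS}.

\begin{prop}\label{cells}
Assume that all zeros of $a-b$ are simple, and that $a(u_0)\ne b(u_0)$. Then the pair $(E(a,b),F_{u_0})$ is $(m-1)$-connected.
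\end{prop}

\begin{proof}
Put $X=\D\times(\P^1)^{m-1}$, and write $x_1=a(u)$ and $x_{m+1}=b(u)$. Then $E=E(a,b)$ is the complement in $X$ of the divisor $D$ with components:
\[
\{x_i=\omega\}\quad(2\le i\le m,\ \omega\in\mu_k\cup\{\infty\}),\qquad \{x_i=x_{i+1}\}\quad(1\le i\le m).
\]
Call a point of $X$ \emph{critical} if $x_1=\dots=x_{m+1}$. There is one critical point over each zero of $a-b$, and there are no others.

\smallskip
\emph{Away from the critical points.} At a non-critical point, let $r$ be maximal with $x_1=\dots=x_r$, and let $s$ be minimal with $x_s=\dots=x_{m+1}$. We have $r<s$, and $x_i\in\Sigma$ for $i\le r$ and for $i\ge s$. So the vector field
\[
\partial_u+a'(u)\sum_{2\le i\le r}\partial_{x_i}+b'(u)\sum_{s\le i\le m}\partial_{x_i}
\]
is tangent to every component of $D$ through the point. By a partition of unity, smooth vector fields on $\D$ lift to fields tangent to $D$ outside the critical points. As $X\to\D$ is proper, $E\to\D$ is a fibre bundle over $\{a\ne b\}$.

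\smallskip
\emph{Near a critical point.} Let $v$ be a zero of $a-b$. Since it is simple, $t=a-b$ is a coordinate on $\D$ at $v$. The functions $y_i=x_i-x_{i+1}$, for $1\le i\le m$, are coordinates on $X$ at the critical point over $v$. In these coordinates:
\[
D=\{y_1\cdots y_m=0\},\qquad t=y_1+\dots+y_m.
\]
Write $y=\frac tm(1,\dots,1)+y'$. For $0<\delta\ll\varepsilon\ll1$, put $\Delta=\{|t|\le\delta\}$ and $B=\{|t|\le\delta,\ \|y'\|\le\varepsilon\}$.

Work for a moment in the linear model $\C^m$. For fixed $t$, the intersections of the hyperplanes $\{y_i=0\}$ are affine subspaces of the space of the $y'$. On each of them, the only critical point of $\|y'\|^2$ has norm $O(|t|)$. So for $|t|\le\delta$ they are transverse to all spheres $\|y'\|=\rho$ with $\rho\ge\varepsilon$. This has two consequences.

First, near $\{\|y'\|=\varepsilon\}$ the lifted vector fields can be chosen tangent to this hypersurface as well. Hence $E|_\Delta$ with $\{\|y'\|<\varepsilon\}$ removed is a trivial bundle over $\Delta$, together with its boundary $\{\|y'\|=\varepsilon\}$. If $F$ is the fibre over $t=\delta$, it follows that the inclusion $F\cup(B\cap E)\subset E|_\Delta$ is a homotopy equivalence.

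Second, in the linear model $B\cap(\C^*)^m$ is a fibrewise deformation retract of $\{|t|\le\delta\}\cap(\C^*)^m$. By scaling, the latter is a deformation retract of $(\C^*)^m$. So the pair $(B\cap E,B\cap F)$ is homotopy equivalent to the pair \eqref{hattori}.

We conclude that, up to homotopy, $E|_\Delta$ is obtained from $F$ by attaching one $m$-cell.

\smallskip
\emph{Conclusion.} Take a closed disc in $\D$ containing $u_0$, with no zero of $a-b$ on its boundary. It retracts by deformation onto a union of small discs $\Delta$ around its finitely many zeros, joined to $u_0$ by arcs that meet only at $u_0$. So its preimage in $E$ is obtained from $F_{u_0}$, up to homotopy, by attaching $m$-cells. Exhausting $\D$ by such discs proves the proposition.
\end{proof}

\subsection{A classifying space containing $M$}

As $k\ge2$, the universal cover of $\Sigma$ is a holomorphic map $\varphi:\D\to\Sigma$, which we normalize by $\varphi(0)=0$. We view $\Gamma$ as its deck group. Let $h$ be the lift of the rotation by $\zeta$ that fixes $0$. Then $h^k=1$ and $\sigma(g)=hgh^{-1}$.

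Let $\widetilde N\subset\D^{m+1}$ be the preimage of $N$, and set $\widetilde M=\widetilde N\cap\{u_{m+1}=hu_1\}$. The group $\Gamma^m$ acts freely on the pair $(\widetilde N,\widetilde M)$ by:
\begin{equation}\label{action}
(g_1,\dots,g_m)\cdot(u_1,\dots,u_{m+1})=(g_1u_1,\dots,g_mu_m,\sigma(g_1)u_{m+1}).
\end{equation}
We have $\widetilde M/\Gamma^m=M$. The quotient $Y=\widetilde N/\Gamma^m$ is a connected cover of $N$, hence it is aspherical.

\begin{prop}\label{lefschetz}
The pair $(Y,M)$ is $(m-1)$-connected. Consequently $Y$ is a classifying space for $G$, and:
\[
\pi_i(M)=0\quad\text{for }2\le i\le m-2,\qquad\pi_{m-1}(M)\simeq\pi_m(Y,M).
\]
\end{prop}

\begin{proof}
Let $P$ be the pull-back of $(x_1,x_{m+1}):N\to\Sigma^2$ to $\D^2$. The part of $P$ over the graph of $h$ is $E_1=E(\varphi,\zeta\varphi)$. The pair $(P,E_1)$ covers $(Y,M)$ with group $\Gamma$, so it is enough to show that $(P,E_1)$ is $(m-1)$-connected.

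Choose $u_0$ with $c=\varphi(u_0)\neq0$. The part of $P$ over $\{u_0\}\times\D$ is $E_2=E(c,\varphi)$. Let $F=E_1\cap E_2$ be the fibre over $(u_0,hu_0)$. The functions $(1-\zeta)\varphi$ and $c-\varphi$ have simple zeros because $\varphi$ is a covering, and $c\neq\zeta c$. By Proposition \ref{cells}, both $(E_1,F)$ and $(E_2,F)$ are $(m-1)$-connected.

The bundle $x_1:N\to\Sigma$ becomes trivial over $\D$, and $P$ is a cover of this trivial bundle. So $P\simeq\D\times E_2$, and the inclusion $E_2\subset P$ is a homotopy equivalence. Thus $(P,F)$ is $(m-1)$-connected. The exact sequence of the triple $(P,E_1,F)$ gives the same for $(P,E_1)$. The remaining assertions follow from the exact sequence of the pair $(Y,M)$.
\end{proof}

\section{The first non-zero homotopy group}\label{first}

The space $\widetilde N$ is the complement in $\D^{m+1}$ of the hypersurfaces:
\[
D_{i,\gamma}=\{u_{i+1}=\gamma u_i\},\qquad 1\le i\le m,\quad\gamma\in\Gamma.
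\]
Since $\Gamma$ acts freely and properly on $\D$, this family is locally finite, and two distinct members with the same index $i$ are disjoint. Members with distinct indices meet transversally along a polydisc. So Lemma \ref{tori} applies to $\widetilde N$.

In particular, $H_m(\widetilde N)$ has a basis indexed by the tuples $(\gamma_1,\dots,\gamma_m)\in\Gamma^m$. We orient the tori by the complex structure and the order of the indices. Then the action \eqref{action} permutes this basis according to:
\[
\gamma_i\mapsto g_{i+1}\gamma_ig_i^{-1},\qquad\text{where }g_{m+1}=\sigma(g_1).
\]
Call $\gamma=\gamma_m\cdots\gamma_1$ the \emph{holonomy} of the tuple. It is transformed into $\sigma(g_1)\gamma g_1^{-1}$, and every orbit contains a tuple $(1,\dots,1,\gamma)$. Hence the orbits correspond to the twisted classes. The stabilizer of $(1,\dots,1,\gamma)$ is isomorphic to:
\[
Z_\gamma=\{g\in\Gamma\mid\sigma(g)\gamma g^{-1}=\gamma\},
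\]
which is the centralizer of $h^{-1}\gamma$ in $\Gamma$.

\begin{prop}\label{relative}
We have $H_j(\widetilde N,\widetilde M)=0$ for $j\ne m$, and there is an isomorphism of $\Gamma^m$-modules:
\[
H_m(\widetilde N,\widetilde M)\simeq\bigoplus_{[\gamma]\in R}\Z[\Gamma^m/Z_\gamma].
\]
\end{prop}

\begin{proof}
Identify $\{u_{m+1}=hu_1\}$ with $\D^m$. The trace of $D_{i,\gamma}$ on it relates the two ends of the $i$-th edge of a cycle of length $m$ by an automorphism of $\D$. Fewer than $m$ edges form a forest. So fewer than $m$ traces with distinct indices meet transversally along a polydisc.

Now take $m$ traces with holonomy $\gamma$. Their common points correspond to the fixed points of $h^{-1}\gamma$ in $\D$. This automorphism lifts the rotation by $\zeta^{-1}$, so it is not the identity. It therefore has at most one fixed point. At such a point its derivative is $\zeta^{-1}\ne1$, so the intersection is transverse.

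A fixed point must lie over $0\in\Sigma$, so it has the form $g^{-1}(0)$ with $g\in\Gamma$. This point is fixed if and only if $h^{-1}\sigma(g)\gamma g^{-1}$ fixes $0$. As $\Gamma$ acts freely, this means $\sigma(g)\gamma g^{-1}=1$. Hence the $m$ traces meet exactly when $[\gamma]\notin R$.

So Lemma \ref{tori} applies to $\widetilde M$ as well. By transversality, the inclusion $\widetilde M\subset\widetilde N$ sends each basic torus to the basic torus with the same label. The map $H_j(\widetilde M)\to H_j(\widetilde N)$ is thus bijective for $j\neq m$. For $j=m$ it is injective, and its cokernel is freely generated by the tuples with $[\gamma]\in R$.
\end{proof}

By Proposition \ref{relative}, the spectral sequence of the cover $(\widetilde N,\widetilde M)\to(Y,M)$ has a single non-zero row. Together with Shapiro's lemma, it gives:
\begin{equation}\label{shapiro}
H_{m+j}(Y,M)\simeq\bigoplus_{[\gamma]\in R}H_j(Z_\gamma),\qquad j\ge0.
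\end{equation}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By Proposition \ref{lefschetz} and the relative Hurewicz theorem, $\pi_{m-1}(M)_G\simeq H_m(Y,M)$. By \eqref{shapiro}, this group is free abelian with basis $R$. This proves Theorem \ref{main2}, and shows that $\pi_{m-1}(M)\neq0$. The rest of Theorem \ref{main1} is contained in Propositions \ref{free} and \ref{lefschetz}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The space $M$ has the homotopy type of a finite complex. By Theorem \ref{main1}, a classifying space for $G$ is obtained from it by attaching cells of dimension at least $m$. So $G$ is of type $F_{m-1}$.

Next, consider the exact sequences:
\[
H_i(G)\to H_i(Y,M)\to H_{i-1}(M),
\]
whose last term is finitely generated. For $i=m$ the middle term has infinite rank. Hence so does $H_m(G)$, and $G$ is not of type $FP_m$. In particular $G$ has no finite classifying space.

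If $w(\gamma)\ne0$, the element $(h^{-1}\gamma)^k$ lies in $Z_\gamma$ and has exponent sum $kw(\gamma)\neq0$. So $Z_\gamma$ is a non-trivial free group for infinitely many $[\gamma]\in R$. By \eqref{shapiro}, the group $H_{m+1}(Y,M)$ has infinite rank, and so $H_{m+1}(G)\ne0$. On the other hand $G=\pi_1(Y)$ is a subgroup of $\pi_1(N)$, so its cohomological dimension is at most $m+1$.
\end{proof}

\section{Limits of the construction}\label{last}

\subsection{Rational homotopy}

An arrangement is a rational $K(\pi,1)$ exactly when its Orlik--Solomon algebra is Koszul \cite{PY}. Non-supersolvable examples were recently found in \cite{LLM}. The arrangements $\A_m$ are not of this kind. Indeed, the hyperplanes $H_1,\dots,H_m$ and $\{z=0\}$ form a basis of the matroid of $\A_m$, and no two of them meet inside a third hyperplane of $\A_m$. So they form a line-closed set which is not a flat. By \cite{F}, the Orlik--Solomon algebra is then not quadratic.

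\subsection{Restrictions}

The restriction of $\A_m$ to $\{z=0\}$ is not free, see \cite{DW,D}. We do not know whether the question of the introduction has a positive answer for arrangements all of whose restrictions are free.

\end{document}
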